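\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tb}{\overline{\mathrm{tb}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Knots of Permutations and the Degeneracy Slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cycle diagram of a permutation can be read as a link diagram. Cornwell and McNew expressed the Euler characteristic of this link through the statistics $D$ and $I$ of the Diaconis-Graham inequality, and they asked which knots arise. The conjectured answer was the positive braid knots. We show that $D$ and $I$ also control the monodromy. If a knot that arises has integer degeneracy slope $q$, then it comes from a permutation of some length $n$ with $D-I-n/2\le q\le D-I$. In particular $q\ge 2g+\sqrt{2g}$, where $g$ is the genus. We deduce that infinitely many hyperbolic positive braid knots do not come from permutations, and we show that the opposite inclusion fails too. We also determine exactly which iterated torus knots come from permutations.
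\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two classical statistics record how far a permutation $\pi\in S_n$ is from the identity:
\begin{itemize}
\item $I(\pi)$, the number of pairs $i<j$ with $\pi(i)>\pi(j)$;
\item $D(\pi)=\sum_i|\pi(i)-i|$, the total displacement.
\end{itemize}
Write $|\pi|=n$, and let $\cyc(\pi)$ be the number of cycles. Diaconis and Graham \cite{DG} proved that
\begin{equation}\label{eq:DG}
I(\pi)+|\pi|-\cyc(\pi)\ \le\ D(\pi)\ \le\ 2I(\pi).
\end{equation}

The first inequality has a topological meaning. Join $(i,i)$ to $(i,\pi(i))$ and then to $(\pi(i),\pi(i))$, for every $i$, and let vertical segments cross over horizontal ones. This \emph{cycle diagram} represents a link $L_\pi$, introduced by Cornwell and McNew \cite{CM1}. All its crossings are negative, so we work with the mirror image $K_\pi$. When $\pi$ consists of a single cycle we call $K_\pi$ a \emph{permutation knot}. Woo \cite{Woo} showed that equality holds on the left of \eqref{eq:DG} exactly for unlinks. Cornwell and McNew \cite{CM2} then showed that
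\[x(\pi)\coloneqq D(\pi)-I(\pi)-|\pi|\]
is always the negative Euler characteristic of the link. For a knot of genus $g$ this says that $x(\pi)=2g-1$.

The first question posed in \cite{CM1} asks which knots are permutation knots. The same class appears in grid homology under the name \emph{diagonal knots} \cite{AJMV,Ku}, and in the study of Grassmannians as the \emph{positroid knots} of Galashin and Lam \cite{GL}. It contains the Lorenz knots \cite{Ra}. Permutation knots are positive and fibered, as are the closures of positive braids. Kubota \cite{Ku} studied their knot Floer homology, found cycle diagrams for many positive braid knots, and recorded the conjecture that the two classes coincide.

We study the question through the monodromy. A fibered knot $K$ has a \emph{degeneracy slope} $q(K)$, the reciprocal of its fractional Dehn twist coefficient (see Section~\ref{sec:background}). This slope is a positive integer for every permutation knot that is hyperbolic, a torus knot or a cable. Our main theorem locates it in terms of the statistics in \eqref{eq:DG}.

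\begin{theorem}\label{thm:main}
Let $K$ be a nontrivial permutation knot whose degeneracy slope $q$ is an integer. Then $K=K_\sigma$ for a cycle $\sigma$ satisfying
\[D(\sigma)-I(\sigma)-\tfrac12|\sigma|\ \le\ q\ \le\ D(\sigma)-I(\sigma).\]
\end{theorem}

Torus knots attain the upper bound, and the $(2,7)$-cable of the trefoil attains the lower one. The lower bound can be written $|\sigma|\le2(q-2g+1)$. Combined with the second inequality in \eqref{eq:DG}, it gives an obstruction that mentions no permutation.

\begin{corollary}\label{cor:bound}
A knot of genus $g$ as in Theorem~\ref{thm:main} satisfies
\[q\ \ge\ 2g+\sqrt{2g}.\]
If it is hyperbolic, then it comes from a cycle of length at most $4g-2$.
\end{corollary}

For example, the $(2,11)$-cable of the torus knot $T(2,5)$ is the closure of a positive $4$-braid. It has $g=9$ and $q=22$, so it is not a permutation knot. In fact the conjecture fails in both directions, even among hyperbolic knots.

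\begin{theorem}\label{thm:incomparable}
Infinitely many hyperbolic positive braid knots are not permutation knots. Infinitely many hyperbolic permutation knots are not positive braid knots.
\end{theorem}

For iterated torus knots, Theorem~\ref{thm:main} gives a complete answer to the question of Cornwell and McNew. Let $C_{p,r}$ be the cable of $C$ that winds $p\ge2$ times longitudinally and $r$ times meridionally. Let $C_1=T(p_1,r_1)$ be a nontrivial torus knot with $p_1\ge2$, and put $C_i=(C_{i-1})_{p_i,r_i}$. Define
\begin{align*}
x_1&=p_1r_1-p_1-r_1, & x_i&=p_ix_{i-1}+(p_i-1)r_i,\\
n_1&=p_1+r_1, & n_i&=\max(p_in_{i-1},\ r_i-p_ix_{i-1}).
\end{align*}

\begin{theorem}\label{thm:iterated}
The iterated torus knot $C_k$ is a permutation knot if and only if $r_1>0$ and
\[\frac{r_i}{p_i}\ \ge\ x_{i-1}+\frac{n_{i-1}}2\qquad(2\le i\le k).\]
In that case the shortest cycle representing it has length $n_k$.
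\end{theorem}

We do not obtain a description of all permutation knots. For hyperbolic knots, Corollary~\ref{cor:bound} reduces the question to a finite search.

To prove Theorem~\ref{thm:main} we embed $K$ in a flow on $S^3$ in which every closed orbit is a permutation knot. The flow is transverse to the fibers of $K$, so fixed point theory forces it to contain parallel copies of $K$. One of these copies supplies $\sigma$. The method draws on the study of knots as closed orbits by Birman and Williams \cite{BW}, on the relation between twist maps and braids developed in \cite{GVV}, and on the unremovable orbits of Asimov and Franks \cite{AF}. The step in which we keep adjoining orbits is modeled on the maximal unlinked sets of surface dynamics \cite{Ja}.

Section~\ref{sec:applications} derives Corollary~\ref{cor:bound} and Theorem~\ref{thm:incomparable}. Section~\ref{sec:lemmata} constructs the flow and derives Theorem~\ref{thm:iterated}. The main theorem is proved in Section~\ref{sec:mainproof}.

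\section{Cycle Diagrams, Braids and Monodromy}\label{sec:background}

All permutations below have no fixed points, and $K_\pi$ is oriented by following $\pi$. We use the following facts from \cite{CM2} and, for the last one, \cite{CM1}.
\begin{enumerate}
\item[(F1)] The number $x(\pi)$ equals the number of crossings minus the number of Seifert circles. Each Seifert circle has one lower-left and one upper-right corner, both on the diagonal.
\item[(F2)] Conjugating $\pi$ by $(1\,2\cdots n)$ does not change $K_\pi$.
\item[(F3)] The cycle diagram is disconnected if and only if $\pi$ stabilizes a proper nonempty interval.
\item[(F4)] If $\pi$ is a cycle of length at least $3$ and $\pi(i)=i\pm1$, then merging these two points gives a shorter cycle with the same knot.
\end{enumerate}
Suppose that $\pi$ has two cycles, order isomorphic to $\sigma$ and $\tau$. Every crossing of $K_\pi$ is positive, so (F1) gives
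\begin{equation}\label{eq:lk}
2\lk(K_\sigma,K_\tau)=\#\{\text{crossings between the two cycles}\}=x(\pi)-x(\sigma)-x(\tau).
\end{equation}

The Seifert circles all run clockwise, so two of them can share a crossing only if one lies immediately inside the other. The Seifert surface of a permutation knot is therefore a Murasugi sum of fibers of positive $(2,k)$ torus links. Hence the knot is fibered, and its monodromy is a product of right-handed Dehn twists \cite{St,Ga}.

We need a second picture of $K_\pi$, which is the one used for positroid links in \cite{GL}. Let $J$ be a closed interval, and give $W=(\R/\Z)^2\times J$ the coordinates $(t,\theta,v)$. Collapse the circles $\theta=\text{const}$ at the bottom of $J$ and the circles $\theta-t=\text{const}$ at the top. The result is $S^3$, and the two boundary tori become unknots, which we call the \emph{axes}.

Consider a link in the interior of $W$ along which $t$ increases. Draw it on the $(t,\theta)$-torus with $v$ as height, cut the torus at some $t=t_0$, and lift the strands to $[t_0,t_0+1]\times\R$. We call the link a \emph{simple braid} if, for some $t_0$,
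\begin{itemize}
\item along each strand, $\theta$ has a net increase strictly between $0$ and $1$;
\item any two lifted strands cross at most once;
\item at each crossing, the strand that overtakes the other is on top.
\end{itemize}
If there are $m$ strands, numbering their endpoints in cyclic order gives a permutation $\sigma\in S_m$.

\begin{prop}\label{prop:braid}
For a suitable orientation of $S^3$, every simple braid with permutation $\sigma$ is isotopic to $K_\sigma$.
\end{prop}

\begin{proof}
The lifted strands define the lift $\hat\sigma\colon\Z\to\Z$ of $\sigma$ with $i<\hat\sigma(i)<i+m$. The diagram is a reduced word for $\hat\sigma$ in the extended affine symmetric group. Any two reduced words differ by braid relations, so the link depends only on $\sigma$.

Now draw the cycle diagram on a Heegaard torus with coordinates $(a,b)\in(\R/m\Z)^2$. Vertical circles bound disks above the torus and horizontal circles bound disks below it, so each edge may be drawn in either direction around the torus. Go up from $(i,i)$ to $(i,\hat\sigma(i))$, and then left to $(\hat\sigma(i)-m,\hat\sigma(i))$. In the coordinates $t=(b-a)/m$ and $\theta=b/m$, this strand is the graph of $\min(i/m+t,\hat\sigma(i)/m)$. Strands $i<j$ cross once if $\hat\sigma(i)>\hat\sigma(j)$, and otherwise they do not cross. The overtaking strand is the vertical one. So the cycle diagram is a simple braid.
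\end{proof}

We turn to monodromy. Let $f$ be an orientation-preserving homeomorphism of a compact connected surface of negative Euler characteristic. By Nielsen-Thurston theory, $f$ is isotopic to a \emph{standard map} $f_0$. This map is periodic or pseudo-Anosov on each of finitely many pieces, twists the annuli between them, and has finite order on the boundary. The pieces suspend to the Seifert fibered and hyperbolic pieces of the JSJ decomposition of the mapping torus. In a Seifert fibered piece the orbits are the fibers.

Two fixed points of $f_0^k$ lie in the same \emph{class} if they are joined by a path that is homotopic, relative to its endpoints, to its image under $f_0^k$. The closed curves traced by two fixed points of $f_0^k$ are freely homotopic in the mapping torus exactly when an iterate of one point lies in the class of the other.

\begin{prop}[Jiang and Guo {\cite[\S3]{JG}}]\label{prop:JG}
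The standard map can be chosen so that the following hold for every $k\ge1$. Each fixed point class of $f_0^k$ is connected. A class that contains a boundary circle has negative index. An isolated fixed point in a periodic piece is a class of index $1$.
\end{prop}

The description of centralizers in \cite{JS} shows that none of the following is homotopic to a proper power in a link exterior:
\begin{enumerate}
\item[(R1)] an essential simple closed curve on a boundary torus that belongs to a hyperbolic JSJ piece;
\item[(R2)] a fiber of a JSJ piece $P\times S^1$, where $P$ is a planar surface with $\chi(P)<0$;
\item[(R3)] the exceptional fiber of a JSJ piece that is a cable space.
\end{enumerate}
Indeed, any root lies in the same piece, and there the assertion is clear.

For a nontrivial fibered knot $K$, the \emph{degeneracy slope} $q(K)$ is the slope of the orbits of the standard monodromy on the boundary of the knot exterior. It equals $ab$ for $T(a,b)$ and $pr$ for $C_{p,r}$, and it is the meridian for a composite knot. For a hyperbolic knot it is the meridian or an integer of absolute value at most $4g-2$ \cite{GO,KR}. If the monodromy is a product of right-handed twists, then $q(K)$ is not negative, and in the hyperbolic case it is not the meridian \cite{HKM}. In particular $q>0$ in Theorem~\ref{thm:main}.

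\section{Proofs of Corollary \ref{cor:bound} and Theorem \ref{thm:incomparable}}\label{sec:applications}

Let $\sigma$ be given by Theorem~\ref{thm:main}, and let $n=|\sigma|$. The largest value of $D$ on $S_n$ is $\lfloor n^2/2\rfloor$. By the second inequality in \eqref{eq:DG},
\[2g-1+n\ =\ D(\sigma)-I(\sigma)\ \le\ \tfrac12D(\sigma)\ \le\ \tfrac14n^2 .\]
Thus $n/2\ge1+\sqrt{2g}$, and so $q\ge2g-1+n/2\ge2g+\sqrt{2g}$. In the hyperbolic case $q\le4g-2$, which gives $n\le2(q-2g+1)\le4g-2$. This proves Corollary~\ref{cor:bound}.

\subsection{Positive braids that do not come from permutations}
Write $s_i$ for the standard braid generators and $\Delta^2$ for the full twist.

\begin{prop}\label{prop:braidexamples}
For $c\ge1$, the closure $K$ of the positive $4$-braid
\[\beta=\Delta^2\,(s_2s_1s_3s_2)^{2c}\,s_1s_3s_2\]
is a hyperbolic knot with $2g=8c+12$ and $q(K)=2g+10$.
\end{prop}

For $c\ge12$ we have $10<\sqrt{2g}$, so $K$ is not a permutation knot by Corollary~\ref{cor:bound}. This gives the first half of Theorem~\ref{thm:incomparable}.

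\begin{proof}
Since $(s_2s_1s_3s_2)^2=\Delta^2s_1^{-2}s_3^{-2}$, we have
\[\beta=\Delta^{2c+2}\alpha,\qquad\alpha=s_1^{1-2c}s_3^{1-2c}s_2 .\]
The closure is thus a knot. Its genus is found by counting the $8c+15$ crossings of $\beta$.

In the double branched cover of the disk, $\alpha$ lifts to a product of negative twists about two disjoint curves and a positive twist about a curve meeting each of them once. Each of the two complementary regions is a quadrilateral surrounding a boundary circle. By Thurston's construction \cite{Th2}, $\alpha$ is pseudo-Anosov, with one prong at each puncture, two prongs on the boundary, and no other singularity. The generator $s_1$ occurs in $\alpha$ only negatively and $s_2$ only positively, so the fractional Dehn twist coefficient of $\alpha$ is $0$ \cite{Mal}. That of $\beta$ is therefore $c+1$.

Let $A$ be the braid axis, let $N$ be the exterior of $K\cup A$, and let $\Psi$ be the pseudo-Anosov suspension flow of $\beta$ on $N$. Let $a,k\in H^1(N)$ be the linking numbers with $A$ and with $K$. We claim that $k$ lies in the open fibered cone containing $a$.

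Undoing one full twist identifies $N$ with the exterior of $K'\cup A$, where $K'$ closes the positive braid $\Delta^{-2}\beta$ with $8c+3$ crossings. Linking number with $K'$ is the class $k'=k-4a$. In the Thurston norm \cite{Th1} we have $\|a\|=3$. Also $\|k'\|\le8c+3$, since $A$ punctures the Seifert surface of $K'$ four times. The link $K'\cup A$ closes a positive $5$-braid with $8c+11$ crossings, so $\|k'+a\|=8c+6$. Hence the norm is additive on $k'$ and $a$. It follows that $k'$ lies in the closure of the fibered cone of $a$, and so $k=k'+4a$ lies in its interior.

By Fried's theorem \cite{Fr}, $\Psi$ has a cross-section dual to $k$, with pseudo-Anosov return map. The boundary of this section consists of one longitude of $K$ and four meridians of $A$. The two boundary prongs of $\beta$ sweep out two curves, each meeting a meridian of $A$ in $c+1$ points. Capping off the four meridians thus gives a fiber of $K$ with pseudo-Anosov monodromy, whose only interior singularities are four points with $2c+2$ prongs each. In particular $K$ is hyperbolic.

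The prongs at the punctures sweep out a single curve, which meets a meridian of $K$ once. So $q(K)$ is an integer, it is positive, and it equals the number of prongs on the boundary of the fiber. The Euler-Poincar\'e formula gives $(q-2)+4\cdot2c=4g-4$, and so $q=8c+22$.
\end{proof}

\subsection{Permutations that do not give positive braids}
The obstruction in this direction is elementary, and it may well be known.

\begin{lemma}\label{lem:roots}
Every root of the Alexander polynomial of a positive braid knot has modulus at most $3+2\sqrt2$.
\end{lemma}

\begin{proof}
Let the knot close the positive $b$-braid $\beta$, and write the variable as $t=z^2$. After a diagonal change of basis, the reduced Burau matrix of $s_i$ replaces the coordinate $w_i$ by
\[zw_{i-1}-z^2w_i+zw_{i+1}\qquad(w_0=w_b=0)\]
and fixes the other coordinates. If $0<|t|<3-2\sqrt2$, then $2|z|+|z|^2<1$. Every generator occurs in $\beta$, so the Burau matrix $B(t)$ of $\beta$ strictly contracts the maximum norm. Thus $\det(1-B(t))\ne0$. This determinant is a multiple of the Alexander polynomial \cite[Theorem 3.11]{Bi}, whose roots are invariant under $t\mapsto1/t$.
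\end{proof}

For $d\ge1$, let $\pi_d$ be the following cycle of length $3d+6$:
\[(1,4,7,\dots,3d+4,\ \ 3d,\,3d+2,\ \ 3d-3,\,3d-1,\ \ \dots,\ \ 3,\,5,\ \ 2,\ 3d+6,\ 3d+3,\ 3d+5).\]
For instance, $\pi_1=(1,4,7,3,5,2,9,6,8)$. The next proposition completes the proof of Theorem~\ref{thm:incomparable}.

\begin{prop}
For $d\ge7$, the knot $K_{\pi_d}$ is hyperbolic of genus $d+1$ and is not a positive braid knot.
\end{prop}

\begin{proof}
Name each Seifert circle by the interval of the diagonal that it spans. The outermost circle is $[1,3d+6]$, and it contains $S=[2,3d+5]$. Inside $S$ lie the circles $S_j=[3j,3j+2]$ for $1\le j\le d$, and $S_{d+1}=[3d+3,3d+4]$. The crossings are as follows.
\begin{itemize}
\item The outermost circle meets $S$ at $(2,4)$ and $(3d+5,3d+3)$.
\item For $j\le d$, the circle $S_j$ meets $S$ at $(3j,3j+1)$, $(3j+1,3j+2)$ and $(3j+2,3j)$.
\item The circle $S_{d+1}$ meets $S$ at $(3d+3,3d+4)$ and $(3d+4,3d+3)$.
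\end{itemize}
Along $S$, the first two crossings separate the remaining crossings above the diagonal from those below it.

The Seifert surface is therefore a plumbing of $2d+2$ positive Hopf bands, with the following cores. A curve $u$ passes through the first two crossings. For $j\le d$, a curve $a_j$ passes through the two upper crossings of $S_j$. For $j\le d+1$, a curve $b_j$ passes through the last upper crossing and the lower crossing of $S_j$. Each $b_j$ meets $u$ once, each $a_j$ meets $b_j$ once, and there are no other intersections.

The intersection graph is thus a tree that properly contains a star with $d+1$ edges. Its largest eigenvalue $\nu$ satisfies $\nu^2>d+1\ge8$. The monodromy is the product of the twists about these curves in some order \cite{St,Ga}, and for a tree all orders give conjugate products. We may therefore twist first about one color class of the tree and then about the other. By Thurston's construction \cite{Th2} this product is pseudo-Anosov, since $\nu>2$. Its action on homology has the eigenvalue $-\lambda$, where $\lambda>1$ and $\lambda+\lambda^{-1}=\nu^2-2>6$. So the Alexander polynomial has a root of modulus greater than $3+2\sqrt2$, and Lemma~\ref{lem:roots} applies.
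\end{proof}

\section{Lemmata}\label{sec:lemmata}

We begin by computing the framing that a simple braid gets from its diagram.

\begin{lemma}\label{lem:framing}
Let $y$ be a simple braid whose permutation is a cycle $\sigma$. Let $y'$ run parallel to $y$ in the diagram, except that it changes sides $e$ times, always with the overtaking strand on top. Then
\[\lk(y,y')=D(\sigma)-I(\sigma)-e/2 .\]
\end{lemma}

\begin{proof}
Each pair of such crossings adds a full twist of the same sign. So it suffices to treat $e=0$ and $e=2$, with the two crossings on different strands. Then $y\cup y'$ is a simple braid. Its permutation $\sigma'$ sends $\{2i-1,2i\}$ to $\{2\sigma(i)-1,2\sigma(i)\}$, and it reverses exactly $e$ of these pairs. Since $\sigma$ has no fixed point, $D(\sigma')=4D(\sigma)$. Also $I(\sigma')=4I(\sigma)+e$ and $|\sigma'|=2|\sigma|$. Now apply \eqref{eq:lk}.
\end{proof}

\begin{lemma}\label{lem:cables}
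Let $C=K_\sigma$ be a nontrivial knot, and put $m=|\sigma|$ and $x=x(\sigma)$. If $r/p\ge x+m/2$, then $C_{p,r}=K_\tau$ for a cycle $\tau$ of length $\max(pm,\,r-px)$.
\end{lemma}

\begin{proof}
Replace a simple braid for $\sigma$ by $p$ parallel copies in its diagram. By Lemma~\ref{lem:framing}, any two copies have linking number $x+m$. Put $j=r-p(x+m)$. We must add $j/p$ of a full twist to the bundle.

Suppose that $j<0$, so that $|j|\le pm/2$. Place the $p$ copies at evenly spaced, generic points of a small circle in the normal disk. Along each of the $m$ strands, rotate this circle by $|j|/(pm)$ of a full turn, in the sense that puts overtaking strands on top. Each rotation is at most a half turn, so two copies cross at most once along it. The result is a simple braid with $pm$ strands. By Lemma~\ref{lem:framing} this sense of rotation is negative, so the braid is $C_{p,r}$.

Suppose that $j>0$. By (F2) we may assume that some $i$ lies between $\sigma^{-1}(i)$ and $\sigma(i)$. Rotating the cycle diagram by a half turn if necessary, we have $\sigma^{-1}(i)<i<\sigma(i)$. In the cycle diagram of the $p$ parallel copies, enlarge the block of $p$ points that replaces $i$ to a block of $p+j$ points. Let the incoming strands arrive at its first $p$ points and the outgoing strands leave from its last $p$ points, in their original order. Send the $l$-th point of the block to the $(l+p)$-th for $1\le l\le j$. Each new step carries the lowest strand of the bundle across the other $p-1$. This inserts the positive braid $(s_1\cdots s_{p-1})^j$, and the length is $pm+j=r-px$.
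\end{proof}

\subsection{A flow whose closed orbits come from permutations}
Fix a nontrivial permutation knot $K$ and a shortest cycle $\pi\in S_n$ with $K=K_\pi$. By (F2) and (F4), the numbers $v_i=(\hat\pi(i)-i)/n$ lie in $[2/n,\,1-2/n]$. Choose $\varepsilon$ with $1/n<\varepsilon<2/n$, and take $J=[\varepsilon,1-\varepsilon]$. Choose a smooth family $\kappa_\theta$, for $\theta\in\R/\Z$, of increasing diffeomorphisms of $J$ that are the identity near its endpoints and satisfy
\[\kappa_{\pi(i)/n}(v_i)=v_{\pi(i)}\qquad(1\le i\le n).\]
On $[0,1]\times\R/\Z\times J$ consider the flow
\[\dot t=1,\qquad\dot\theta=v,\qquad\dot v=0,\]
and glue $(1,\theta,v)$ to $(0,\theta,\kappa_\theta(v))$. An orbit moves around the circle at constant speed, and its speed is reset at integer times.

Replacing $v$ by $(1-t)v+t\kappa_\theta(v)$ identifies the glued manifold with $W$. This preserves $t$, $\theta$ and the order of heights. Near the boundary the flow is $\partial_t+v\partial_\theta$, so it descends to a smooth nonsingular flow $\Phi$ on $S^3$. The axes are closed orbits. By the choice of $\kappa$, so is the simple braid $K_\pi$.

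For a finite union $Y$ of closed orbits, let $N(Y)$ be obtained from $S^3$ by replacing each orbit with its torus of normal directions. This compact manifold is the exterior of $Y$. The flow extends smoothly to it, acting on the boundary by its linearization. The \emph{rotation slope} $\rho(y)$ of a closed orbit $y$ is the average number of meridians per Seifert longitude traveled by orbits on its torus. If that torus contains a closed orbit, then its slope is $\rho(y)$.

\begin{lemma}\label{lem:orbits}
Every closed orbit $y$ other than an axis is isotopic to $K_\sigma$ for a cycle $\sigma$ with
\[D(\sigma)-I(\sigma)-\tfrac12|\sigma|\ \le\ \rho(y)\ \le\ D(\sigma)-I(\sigma).\]
\end{lemma}

\begin{proof}
Between integer times the strands of $y$ project to straight lines, and at a crossing the faster strand is on top. If two strands meet in the projection at an integer time, then they cross there and obey the same rule, because $\kappa_\theta$ is increasing. Cut at a time $t_0>0$ so small that no crossing occurs in $(0,t_0]$. Then lifted strands cross at most once between $t_0$ and $t_0+1$. After multiple points are separated, $y$ is a simple braid. Let $\sigma$ be its permutation.

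Let $(\delta\theta,\delta v)\ne0$ solve the linearized equation along $y$. Between integer times, $\delta\theta$ is linear with slope $\delta v$. At an integer time $\delta\theta$ is unchanged, and if it vanishes then the sign of $\delta v$ is unchanged too. So $\delta\theta$ has at most one zero in each interval $(l,l+1]$. At each zero the corresponding push-off changes sides, with the overtaking strand on top. By Lemma~\ref{lem:framing}, $\rho(y)=D(\sigma)-I(\sigma)-e/2$, where $e\in[0,|\sigma|]$ is the average number of zeros per circuit of $y$.
\end{proof}

\begin{lemma}\label{lem:section}
For every finite union $Y\supseteq K$ of closed orbits, $N(Y)$ fibers over the circle in the class $\lk(\,\cdot\,,K)$, with fibers transverse to $\Phi$.
\end{lemma}

\begin{proof}
Let $\eta$ be a closed $1$-form on $N(K)$ representing $\lk(\,\cdot\,,K)$. We show that its value on the flow direction has positive integral against every ergodic invariant probability measure. By Schwartzman's argument \cite{Sc}, the average of $\Phi_t^*\eta$ over a long time interval is then positive on the flow. This average defines the fibration, and it pulls back to $N(Y)$.

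For a measure on $\partial N(K)$, positivity follows from $\rho(K)\ge x(\pi)+n/2>0$.

Next take a measure that gives no mass to the boundary or the axes. A typical point is recurrent, so there are orbit segments of arbitrarily large integer length $m$ that return arbitrarily close to it. Move one endpoint slightly to obtain a closed curve $y$. Its projection is straight between integer times, and its crossings with $K$ obey the overtaking rule. Changing self-crossings of $y$ does not affect $\lk(y,K)$, so we may assume that $K\cup y$ is a simple braid. It suffices to prove that
\begin{equation}\label{eq:linear}
\lk(y,K)\ge m/(2n).
\end{equation}

Number the points of the resulting permutation starting from a point of $K$. Each point of $y$ then lies in one of the $n$ \emph{gaps} that follow the points of $K$. Since $\varepsilon>1/n$, consecutive points of $y$ lie in different gaps. In the cycle diagram, the number of crossings between $K$ and one step of $y$ depends only on the gaps in which that step begins and ends.

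The closed walk that $y$ makes among the gaps splits into at least $m/n$ closed walks without repeated gaps, each of length at least $2$. Realize one of these as a cycle with one point in each gap that it visits. Neither this cycle nor that of $K$ occupies an interval. By (F3) their joint diagram is connected, so it contains a crossing between them. Summing over the walks and using \eqref{eq:lk} gives \eqref{eq:linear}.

Finally, each axis has closed orbits arbitrarily near it that are homologous in $N(K)$ to positive multiples of it. These satisfy \eqref{eq:linear}, so the axes link $K$ positively.
\end{proof}

The next lemma is a form of the theorem of Asimov and Franks \cite{AF}. We include the short proof.

\begin{lemma}\label{lem:persist}
Let $f$ be a surface homeomorphism with standard map $f_0$, and identify their mapping tori by an isotopy. Let $z$ have least period $k$ under $f_0$, and let $\gamma$ be its suspended orbit. Suppose that $\gamma$ is not homotopic to a proper power, and that the class of $z$ under $f_0^k$ has nonzero index. Then the suspension of $f$ has a closed orbit, possibly on the boundary, that is isotopic to $\gamma$.
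\end{lemma}

\begin{proof}
Let $f_s$ be the isotopy, with $f_1=f$. Each point of the compact set $\Pi=\{(w,s):f_s^k(w)=w\}$ traces a closed curve in the mapping torus, and this curve varies continuously. The points whose curve is homotopic to $\gamma$ form an open and closed subset of $\Pi$. They all have least period $k$, because $\gamma$ is not a proper power. Their curves are therefore embedded closed braids, whose isotopy class is locally constant. So the set $\Pi_\gamma$ of points whose curve is isotopic to $\gamma$ is open and closed in $\Pi$.

By homotopy invariance, the fixed point index of $f_s^k$ on the slice of $\Pi_\gamma$ at $s$ does not depend on $s$. Classes of $f_0^k$ are connected by Proposition~\ref{prop:JG}. Hence the slice at $s=0$ is the union of the class of $z$ and its images under $f_0$. These classes all have the same nonzero index, so the slice at $s=1$ is nonempty.
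\end{proof}

\begin{lemma}\label{l:core}
If $K=C_{p,r}$ with $C$ nontrivial, then $\Phi$ has a closed orbit $y_0$ that is isotopic in $N(K)$ to the core of the companion solid torus. In particular $C$ is a permutation knot.
\end{lemma}

\begin{proof}
The core is the exceptional fiber of the cable space. So it is the suspension of an orbit of rotation centers in a periodic piece of the standard monodromy. Apply Lemma~\ref{lem:persist} to the return map of Lemma~\ref{lem:section}, using (R3) and Proposition~\ref{prop:JG}. The resulting orbit has knot type $C$. It is not on $\partial N(K)$, since a curve there is unknotted or has genus at least $g(K)>g(C)$. It is not an axis, since it is knotted. Now use Lemma~\ref{lem:orbits}.
\end{proof}

\subsection{Iterated torus knots}
We now deduce Theorem~\ref{thm:iterated} from Theorem~\ref{thm:main}. First we bound lengths from below. Suppose that $r_1,\dots,r_k>0$, so that $x_i=2g(C_i)-1$. Write $\tb$ for the maximal Thurston-Bennequin number and $C^*$ for the mirror image of $C$. We need three results.
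\begin{itemize}
\item A negative torus knot $T(a,-b)$ is Legendrian simple, with $\tb=-ab$ \cite{EH1}.
\item If $C$ is Legendrian simple and uniformly thick, then each cable $C_{p,s}$ is Legendrian simple, and $\tb(C_{p,s})=ps-\max(0,\,s-p\,\tb(C))$ \cite[Theorem 1.3 and \S3]{EH2}.
\item An iterated torus knot is uniformly thick unless all its cabling coefficients are positive \cite{La}.
\end{itemize}
The definitions give
\[x_i+n_i=p_ir_i+\max\bigl(0,\ p_i(x_{i-1}+n_{i-1})-r_i\bigr).\]
By induction, $\tb(C_i^*)=-(x_i+n_i)$. A grid diagram of size $n$ gives Legendrian representatives of a knot and of its mirror image whose Thurston-Bennequin numbers sum to $-n$ \cite{NT}. Bennequin's inequality says that $\tb(C_k)\le x_k$. Hence
\begin{equation}\label{eq:length}
K_\sigma=C_k\quad\Longrightarrow\quad|\sigma|\ge n_k .
\end{equation}

We argue by induction on $k$. Negative torus knots are not positive knots. A positive torus knot $T(p_1,r_1)$ comes from the cycle $i\mapsto i+p_1$ modulo $n_1$. This settles $k=1$.

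Let $k\ge2$. If the stated inequalities hold, then $C_{k-1}$ comes from a cycle of length $n_{k-1}$, and Lemma~\ref{lem:cables} gives a cycle of length $n_k$ for $C_k$. This is a shortest cycle by \eqref{eq:length}.

Conversely, suppose that $C_k$ is a permutation knot. Then so is $C_{k-1}$, by Lemma~\ref{l:core}, and the inequalities hold for $i<k$. Also $r_k>0$, because $q(C_k)=p_kr_k$. Theorem~\ref{thm:main} and \eqref{eq:length} give a cycle $\sigma$ with
\[p_kn_{k-1}\ \le\ n_k\ \le\ |\sigma|\ \le\ 2(p_kr_k-x_k)\ =\ 2(r_k-p_kx_{k-1}).\]
This is the inequality for $i=k$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

Let $\Phi$ be the flow constructed above. Since $q$ is an integer, $K$ is not composite. According to the JSJ piece of its exterior that contains the boundary, one of the following holds.
\begin{itemize}
\item Case 1: $K$ is a torus knot.
\item Case 2: This piece is hyperbolic.
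\item Case 3: $K$ is a cable of a nontrivial knot.
\end{itemize}
In the last two cases we look for a closed orbit of knot type $K$ with rotation slope $q$. Lemma~\ref{lem:orbits} then supplies $\sigma$. Throughout, $\delta$ is a curve of slope $q$ on the boundary torus of $K$.

\subsection{Case 1.} \textit{$K$ is a torus knot.}
\smallskip

Here $K=T(a,b)$ with $a,b>0$. The cycle $\sigma(i)\equiv i+a\pmod{a+b}$ has $D(\sigma)=2ab$ and $I(\sigma)=ab$. Thus $q=ab=D(\sigma)-I(\sigma)$.

\subsection{Case 2.} \textit{The piece containing the boundary is hyperbolic.}
\smallskip

Put $Y_0=K$. Suppose that we have found closed orbits $y_1,\dots,y_j$ such that
\[Y_j=Y_0\cup y_1\cup\dots\cup y_j\]
consists of $K$ and $j$ parallel copies with framing $q$. Any two components of $Y_j$ then have linking number $q$.

By Lemma~\ref{lem:section}, the flow on $N(Y_j)$ is the suspension of a return map $f$. Let $f_0$ be its standard map. The fiber has one boundary circle on the torus of $K$, and we claim that the $f_0$-orbits of its points suspend to copies of $\delta$. For $j=0$ this is the definition of $q$. For $j\ge1$, all boundary tori of $N(Y_j)$ belong to one JSJ piece $P\times S^1$, where $P$ is a sphere with $j+2$ holes, and the fiber of this piece is $\delta$. This proves the claim.

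The boundary circle is therefore fixed pointwise by $f_0^q$, and its class has negative index by Proposition~\ref{prop:JG}. By (R1) or (R2), $\delta$ is not homotopic to a proper power. Lemma~\ref{lem:persist} now gives a closed orbit $y$ of $\Phi$ in $N(Y_j)$ that is isotopic to $\delta$.

Suppose that $y$ lies on the boundary torus of a component $y^*$ of $Y_j$. Then $y$ and $y^*$ both have knot type $K$. A meridian is unknotted and a cable has larger genus, so $y$ runs once along $y^*$. Moreover $\lk(y,y^*)=\lk(\delta,y^*)=q$. Hence $\rho(y^*)=q$, and we are done. If instead $y$ lies in the interior, we put $y_{j+1}=y$ and continue.

It remains to consider the possibility that this process never stops. We then have distinct closed orbits $y_1,y_2,\dots$, each isotopic to $\delta$ in $N(Y_0)$, with pairwise linking numbers $q$. Each has period $q$ under the return map of $N(Y_0)$. The fiber is compact, so after passing to a subsequence they converge to a closed orbit $y_\infty$ in $N(Y_0)$. As in the proof of Lemma~\ref{lem:persist}, $y_\infty$ has least period $q$ and is isotopic to $\delta$. If it lies on the boundary, then the preceding paragraph applies.

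Otherwise $y_\infty$ is a closed orbit in $S^3$ of knot type $K$, and so it is not an axis. Choose coordinates $S^1\times D^2$ around it, using the Seifert framing. For large $i$, the orbits $y_i$ and $y_{i+1}$ are disjoint graphs over $S^1$. Their difference winds around the origin $\lk(y_i,y_{i+1})=q$ times. Divide this difference by its length at one point of $S^1$. Along a subsequence, the result converges uniformly to a nonzero periodic solution of the linearized equation along $y_\infty$. This solution also winds $q$ times. Hence $\rho(y_\infty)=q$, which completes this case.

\subsection{Case 3.} \textit{$K=C_{p,r}$ with $C$ nontrivial.}
\smallskip

Here $q=pr$. The curve $\delta$ is now a proper power in the exterior of $K$, so we first remove its root. Let $y_0$ be the orbit given by Lemma~\ref{l:core}, and put $Y_0=K\cup y_0$. Adjoin parallel copies $y_1,\dots,y_j$ of $K$ as before.

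For every $j\ge0$, the manifold $N(Y_j)$ is the union of the exterior of $C$ and a product $P\times S^1$ with fiber $\delta$, where $P$ is a sphere with $j+3$ holes. On the boundary of the exterior of $C$ this fiber has slope $r/p$, which is neither an integer nor the meridian. So the product is a JSJ piece, and (R2) applies. The argument of Case 2 goes through with one new possibility: an orbit isotopic to $\delta$ may lie on the boundary torus of $y_0$.

Suppose that this happens, and that the orbit runs $a$ times along $y_0$ and $b$ times around it. We have
\[\lk(y_0,K)=r,\qquad\lk(\delta,K)=pr,\qquad\lk(\delta,y_0)=r,\]
and $r>0$. Therefore $a=p$ and $b=r$, so $\rho(y_0)=r/p$. By Lemma~\ref{lem:orbits}, $C=K_\tau$ for a cycle $\tau$ of some length $m$ with
\[x(\tau)+m/2\ \le\ r/p\ \le\ x(\tau)+m .\]
Lemma~\ref{lem:cables} gives a cycle $\sigma$ of length $pm$ with $K_\sigma=K$. The genus formula for cables says that $x(\sigma)=p\,x(\tau)+(p-1)r$. Hence
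\[q-x(\sigma)=r-p\,x(\tau)\in\bigl[\tfrac12|\sigma|,\ |\sigma|\bigr].\]
Since $D(\sigma)-I(\sigma)=x(\sigma)+|\sigma|$, this is the required inequality. \qed

\end{document}
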